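\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks=true]{hyperref}
\usepackage[letterpaper]{geometry}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\halpha}{\check{\alpha}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[equation]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Weights of highest weight modules by induction on depth]{The weights
of highest weight modules for Kac--Moody algebras, by induction on depth}
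\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhillon and Khare proved that three invariants of a highest weight module
over an arbitrary Kac--Moody algebra are equivalent: its integrability, the
convex hull of its weights, and the stabilizer of its character in the Weyl
group. We give a one page proof of their theorem. The convex hull is found
by an induction on the depth of a weight, and the stabilizer by an induction
on length. The only representation theory involved is that of
$\mathfrak{sl}_2$.

The same method gives short proofs of their three positive formulas for the
weights of simple highest weight modules. No description of the weights of
integrable modules is assumed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Two things are visible at once about the weights of a module $V$ of highest
weight $\lambda$ over a Kac--Moody algebra. If the lowering operator $f_i$
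acts locally nilpotently, they are symmetric under the simple reflection
$s_i$. If it does not, they include $\lambda - n\alpha_i$ for all
$n \geqslant 0$. The main theorem of Dhillon and Khare \cite{DK} says that
these two observations account for the entire convex hull of the weights,
and for all of its Weyl group symmetry. Many cases in finite type had been
settled earlier by Khare \cite{Kh}.

The proof in \cite{DK} begins by computing all the weights of a parabolic
Verma module, one Levi `slice' at a time. This computation rests on
(i)~parabolic induction and the PBW theorem, (ii)~the Tits cone and the
connectedness of supports of roots, and (iii)~the classification of the
weights of integrable modules by non-degeneracy
\cite[\S\S 11.2--11.3]{Kac}. The convex hull is read off from the answer. To
find the stabilizer, one then studies the vertices and lattice points of the
hull, and the action of the Weyl group on the roots outside the Levi. The
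later works \cite{DK2,KT,Te1,Te2} quote the theorem, and we know of no other
proof of it in full generality.

In this paper we show that all of these steps can be omitted. The idea is to
prove slightly more than is needed. Rather than showing that a weight $\mu$
lies in the expected convex set, we show this for $\mu - \gamma$, where
$\gamma$ is any sum of non-integrable simple roots. The stronger assertion
yields to a direct induction. Convexity plays no role in that induction, so
it also determines the weights of simple modules, and the slice
decomposition becomes a corollary.

\section{Statements of results}

Let $\g$ be a complex Kac--Moody algebra, not necessarily symmetrizable,
with Cartan subalgebra $\h$ and Weyl group $W$. Its Chevalley generators,
simple roots, simple coroots, and simple reflections are
\[
e_i, \ f_i, \quad \alpha_i, \quad \halpha_i, \quad s_i,
\qquad \text{for } i \in I.
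\]
Throughout, $V \neq 0$ is a module of highest weight $\lambda \in \h^*$. We
write $\wt V$ for its set of weights, $\conv V$ for their convex hull, and
$\ch V$ for its character. Put
\[
I_V := \{ i \in I : f_i \text{ is locally nilpotent on } V \}, \qquad
I_\lambda := \{ i \in I : \langle \halpha_i, \lambda \rangle \in
\Z^{\geqslant 0} \}.
\]
The set $I_V$ is called the \emph{integrability} of $V$. For $J \subset I$,
set $J^c := I \setminus J$, let $W_J$ be the subgroup generated by the
$s_j$, $j \in J$, and let $Q_J^+$ be the set of nonnegative integral
combinations of the $\alpha_j$, $j \in J$. As usual,
$\mu \leqslant \lambda$ means $\lambda - \mu \in Q_I^+$. The simple and
parabolic Verma modules are denoted by $L(\lambda)$ and $M(\lambda, J)$.

\subsection{Three invariants of a highest weight module}

Our main goal is the following result, which comprises Theorems 2.9 and 4.12
and Proposition 4.10 of \cite{DK}.

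\begin{theo}[Dhillon--Khare]\label{main}
Let $V$ have highest weight $\lambda$ and integrability $J$.
\begin{enumerate}
\item Both $\conv V$ and $\conv M(\lambda, J)$ are equal to
\[
C(\lambda, J) := \conv \bigcup_{w \in W_J} w \Big( \{\lambda\} \cup
\bigcup_{i \in J^c} (\lambda - \Z^{\geqslant 0} \alpha_i) \Big).
\]
\item The stabilizers in $W$ of $\ch V$, $\wt V$, and $\conv V$ are all
equal to $W_J$.
\end{enumerate}
In particular, for modules of highest weight $\lambda$, any one of $I_V$,
$\conv V$, and the stabilizer of $\ch V$ determines the other two.
\end{theo}

\subsection{A bound by saturated sets}

Call a subset $X \subset \h^*$ \emph{$J$-saturated} if, for all $\nu \in X$
and $j \in J$ with $\langle \halpha_j, \nu \rangle \in \Z^{\geqslant 0}$,
\[
\nu - k \alpha_j \in X, \qquad \text{for } k = 0, 1, \dots,
\langle \halpha_j, \nu \rangle.
\]
The points in question lie on the segment from $\nu$ to $s_j \nu$, so every
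$W_J$-stable convex set is $J$-saturated. Our one tool is the following.

\begin{lem}\label{key}
Let $J \subset I_V$, and let $X$ be a $J$-saturated set containing
$\lambda - Q^+_{J^c}$. Then
\[
\mu - Q^+_{J^c} \subset X, \qquad \text{for all } \mu \in \wt V.
\]
In particular, $\wt V \subset X$.
\end{lem}

\noindent Thus, to bound the weights of $V$ by a saturated set, one need
only test those points below $\lambda$ which involve no simple root from
$J$.

Saturated sets of weights are classical, cf.\ \cite[\S\S 13.4, 21.3]{Hum},
and for $J = I$ the lemma is the familiar induction along root strings, as
in \cite[\S 11.3]{Kac}. That subtracting $Q^+_{J^c}$ can only increase the
pairings with $\halpha_j$, $j \in J$, already underlies the slices of
\cite{Kh,DK}, and the stability of sets of weights under such subtractions
is studied by Teja \cite{Te2} under the name of freeness. What we add is the
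use of this stability as an inductive hypothesis, for an arbitrary saturated
set.

\subsection{Three positive formulas for simple modules}

Let $\fl_J$ be the Levi subalgebra generated by $\h$ and $e_j, f_j$, for
$j \in J$, and let $L_{\fl_J}(\nu)$ be its simple module of highest weight
$\nu$. Write $P_J^+$ for the set of $\mu \in \h^*$ with
$\langle \halpha_j, \mu \rangle \in \Z^{\geqslant 0}$ for all $j \in J$. We
also reprove Propositions 2.3, 2.5, and 2.7 of \cite{DK}, the first two of
which are due in finite type to Khare \cite{Kh}.

\begin{theo}[Dhillon--Khare]\label{simple}
Let $\lambda \in \h^*$ and $J = I_\lambda$. Then
$\wt L(\lambda) = \wt M(\lambda, J)$, and
\begin{align}
\wt L(\lambda) &= \bigsqcup_{\gamma \in Q^+_{J^c}}
\wt L_{\fl_J}(\lambda - \gamma), \label{f1} \\
\wt L(\lambda) &= \conv L(\lambda) \cap
\{ \mu : \mu \leqslant \lambda \}. \label{f2}
\end{align}
If moreover the stabilizer of $\lambda$ in $W_J$ is finite, then
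\begin{equation}\label{f3}
\wt L(\lambda) = W_J \{ \mu \in P_J^+ : \mu \leqslant \lambda \}.
\end{equation}
\end{theo}

\subsection*{Organization of the paper}

Section \ref{Sprelim} lists the textbook facts that we use. Section
\ref{Smain} contains the whole proof of Lemma \ref{key} and Theorem
\ref{main}, and Section \ref{Ssimple} proves Theorem \ref{simple}. We do not
revisit the further applications given in \cite{DK}, such as those to
$D$-modules and quantum groups.

\section{Preliminaries and notation}\label{Sprelim}

\subsection{The algebra and its Weyl group}

The set $I$ is finite, and $a_{ij} = \langle \halpha_i, \alpha_j \rangle$ is
a generalized Cartan matrix. In particular, $a_{ij} \leqslant 0$ for
$i \neq j$. The simple roots are linearly independent. We may take for $\g$
the algebra defined by the Chevalley--Serre relations, or its quotient by
any ideal meeting $\h$ trivially.

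If $\lambda - \mu = \sum_i m_i \alpha_i$ with $m_i \in \R$, the \emph{depth}
of $\mu$ is $\sum_i m_i$, and
$\supp(\lambda - \mu) := \{ i : m_i \neq 0 \}$. We view subsets of $I$ as
subdiagrams of the Dynkin diagram.

Let $\ell$ be the length function on $W$. We need one fact about it
\cite[Lemma 3.11]{Kac}: for each $w \neq 1$ there is an $i \in I$ with
\begin{equation}\label{descent}
\ell(w s_i) < \ell(w) \qquad \text{and} \qquad
- w \alpha_i \in Q_I^+ \setminus \{0\}.
\end{equation}

\subsection{Highest weight modules}\label{Sfacts}

Fix a highest weight vector $v \in V$, and abbreviate
$\lambda_i := \langle \halpha_i, \lambda \rangle$.

\begin{enumerate}
\item[(a)] The monomials $f_{i_n} \cdots f_{i_1} v$ span $V$. Hence every
weight $\mu$ satisfies $\mu \leqslant \lambda$, and if $\mu \neq \lambda$,
then $\mu + \alpha_i$ is a weight for some $i$.

\item[(b)] Since $\operatorname{ad} f_i$ is locally nilpotent on $\g$, we
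have $i \in I_V$ if and only if $f_i^m v = 0$ for some $m$
\cite[Lemmas 3.4, 3.5]{Kac}. As $f_i^m v$ spans $V_{\lambda - m \alpha_i}$,
it follows that $i \notin I_V$ if and only if
$\lambda - \Z^{\geqslant 0} \alpha_i \subset \wt V$.

\item[(c)] One has $e_i f_i^m v = m (\lambda_i - m + 1) f_i^{m-1} v$. Hence
$I_V \subset I_\lambda$. For $j \in I_\lambda$, the vector
$f_j^{\lambda_j + 1} v$ is killed by every $e_i$, and it vanishes exactly
when $j \in I_V$.

\item[(d)] For $j \in I_V$, each weight vector generates a finite
dimensional module over the copy of $\mathfrak{sl}_2$ spanned by
$e_j, \halpha_j, f_j$. By $\mathfrak{sl}_2$-theory, $\ch V$ is therefore
$W_{I_V}$-invariant and $\wt V$ is $I_V$-saturated, cf.\
\cite[Proposition 3.6]{Kac}.
\end{enumerate}

\subsection{Parabolic Verma modules}\label{Spvm}

For $J \subset I_\lambda$, the module $M(\lambda, J)$ is the quotient of the
Verma module by the submodule generated by the vectors
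$f_j^{\lambda_j + 1} v$, for $j \in J$. By (c), each weight of this
submodule is $\leqslant \lambda - \alpha_j$ for some $j \in J$. Every
$\mu \leqslant \lambda$ is a weight of the Verma module, so
\begin{equation}\label{pvm}
\lambda - Q^+_{J^c} \subset \wt M(\lambda, J).
\end{equation}
By (b), the integrability of $M(\lambda, J)$ is then exactly $J$.

\section{Three invariants of a highest weight module}\label{Smain}

\subsection{The induction on depth}

\begin{proof}[Proof of Lemma \ref{key}]
We induct on the depth of $\mu$, the case $\mu = \lambda$ being the
hypothesis. For $\mu \neq \lambda$, choose $i$ with
$\mu + \alpha_i \in \wt V$.

If $i \notin J$, then by induction
\[
\mu - Q^+_{J^c} \subset (\mu + \alpha_i) - Q^+_{J^c} \subset X.
\]

If $i \in J$, let $k \geqslant 1$ be the largest integer for which
$\nu := \mu + k \alpha_i$ is a weight. Since
$s_i \mu = \mu - \langle \halpha_i, \mu \rangle \alpha_i$ is also a weight,
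the integer $-\langle \halpha_i, \mu \rangle$ is at most $k$. Now let
$\gamma \in Q^+_{J^c}$. As $i \in J$, the integer
$\langle \halpha_i, \gamma \rangle$ is nonpositive, and so
\[
\langle \halpha_i, \nu - \gamma \rangle \geqslant
\langle \halpha_i, \nu \rangle =
\langle \halpha_i, \mu \rangle + 2k \geqslant k.
\]
By induction $\nu - \gamma \in X$. By saturation, $X$ also contains
$\nu - \gamma - k \alpha_i = \mu - \gamma$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Write $C := C(\lambda, J)$. By (b) and (d), $C$ is the convex hull of a
set of weights of $V$, so $C \subset \conv V$. Conversely, $C$ is convex and
$W_J$-stable, hence $J$-saturated. It also contains $\lambda - Q^+_{J^c}$.
This is clear if $J = I$, and if $n := |J^c| \geqslant 1$, it follows from
\[
\lambda - \sum_{i \in J^c} m_i \alpha_i =
\frac{1}{n} \sum_{i \in J^c} (\lambda - n m_i \alpha_i).
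\]
Lemma \ref{key} gives $\wt V \subset C$, whence $\conv V = C$. This applies
to every module of highest weight $\lambda$ and integrability $J$, and in
particular to $M(\lambda, J)$.

(2) By (d), we have
\[
W_J \subset \Stab(\ch V) \subset \Stab(\wt V) \subset \Stab(\conv V).
\]
We show by induction on $\ell(w)$ that each $w \in \Stab(\conv V)$ lies in
$W_J$. For $w \neq 1$, choose $i$ as in \eqref{descent}. If $i \notin J$,
then by (b)
\[
w(\lambda - m \alpha_i) = w \lambda + m (-w \alpha_i) \in \conv V,
\qquad \text{for all } m \in \Z^{\geqslant 0}.
\]
For large $m$ this point has negative depth, which is impossible by (a).
Hence $i \in J$. The shorter element $w s_i$ then stabilizes $\conv V$, so
it lies in $W_J$, and so does $w$.

Finally, $J$ determines $\conv V$ by (1), and $\conv V$ determines
$\Stab(\ch V) = W_J$ by (2). In turn $J = \{ i : s_i \in W_J \}$, because
for $i \notin J$ no element of $W_J$ changes the coefficient of $\alpha_i$
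in $\alpha_i$.
\end{proof}

\begin{re}
The set $\wt V$ need not itself be stable under subtracting $Q^+_{J^c}$. For
example, the quotient of the Verma module of highest weight $0$ for
$\mathfrak{sl}_2 \oplus \mathfrak{sl}_2$ by $f_1 f_2 v$ has empty
integrability, and has $-\alpha_1$ but not $-\alpha_1 - \alpha_2$ as a
weight, cf.\ \cite[\S 2.2]{DK}. This causes no difficulty above, since the
translates $\mu - \gamma$ are only required to lie in $X$.
\end{re}

\section{Three positive formulas for simple modules}\label{Ssimple}

We treat simple and parabolic Verma modules together. In this section,
either $V = M(\lambda, J)$ with $J \subset I_\lambda$, or $V = L(\lambda)$
with $J = I_\lambda$. In both cases,
\begin{equation}\label{top}
I_V = J \qquad \text{and} \qquad \lambda - Q^+_{J^c} \subset \wt V.
\end{equation}
For $M(\lambda, J)$ this was shown in Section \ref{Spvm}. For $L(\lambda)$,
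the first assertion follows from (c), since $f_j^{\lambda_j + 1} v$
generates a proper submodule for $j \in I_\lambda$. For the second we use an
argument of Khare \cite{Kh}. Enumerate $J^c = \{ i_1, \dots, i_n \}$. The
operator $e_{i_n}$ commutes with $f_{i_1}, \dots, f_{i_{n-1}}$, and
$\lambda_{i_n} \notin \Z^{\geqslant 0}$. So by (c), $e_{i_n}^{m_n}$ sends
$f_{i_1}^{m_1} \cdots f_{i_n}^{m_n} v$ to a nonzero multiple of
$f_{i_1}^{m_1} \cdots f_{i_{n-1}}^{m_{n-1}} v$. Repeating this, we see that
all such vectors are nonzero.

\subsection{The slice decomposition}

\begin{pro}\label{smallest}
The set $\wt V$ is the smallest $J$-saturated set containing
$\lambda - Q^+_{J^c}$. It is stable under subtracting $Q^+_{J^c}$, and
\[
\wt V = \bigsqcup_{\gamma \in Q^+_{J^c}} \wt L_{\fl_J}(\lambda - \gamma).
\]
\end{pro}

\begin{proof}
By (d) and \eqref{top}, $\wt V$ is a $J$-saturated set containing
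$\lambda - Q^+_{J^c}$. Lemma \ref{key} shows that it is the smallest one,
and, on taking $X = \wt V$, that it is stable.

Let $X$ now denote the displayed union, which is disjoint since the simple
roots are independent. Each $\lambda - \gamma$ lies in $P_J^+$, so by (c)
and (d) for $\fl_J$, each term of the union is $J$-saturated. Hence $X$ is
$J$-saturated and contains $\lambda - Q^+_{J^c}$, which gives
$\wt V \subset X$. Conversely, by \eqref{top} there is a nonzero vector in
$V_{\lambda - \gamma}$. It is killed by $e_j$ for $j \in J$, since
$\lambda - \gamma + \alpha_j \not\leqslant \lambda$. The $\fl_J$-module it
generates thus has $L_{\fl_J}(\lambda - \gamma)$ as a quotient, and so
$X \subset \wt V$.
\end{proof}

\subsection{Lattice points of the convex hull}

Put $J_0 := \{ j \in J : \lambda_j = 0 \}$. Adapting the terminology of
\cite[\S 11.2]{Kac}, call $\mu \leqslant \lambda$ \emph{non-degenerate} if
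no connected component of $\supp(\lambda - \mu)$ is contained in $J_0$.

For $J = I$ the next statement is contained in
\cite[\S\S 11.2--11.3]{Kac}, and for general $J$ it can be extracted from
\cite[\S 4.1]{DK}. We prove it directly. As in Kac's proof, we consider a
minimal weight above $\mu$. We then apply a maximum principle of the kind
familiar from Perron--Frobenius theory.

\begin{pro}\label{dominant}
For $\mu \in P_J^+$ with $\mu \leqslant \lambda$, the following are
equivalent:
\begin{enumerate}
\item $\mu \in \wt V$.
\item $\mu \in \conv V$.
\item $\mu$ is non-degenerate.
\end{enumerate}
\end{pro}

\begin{proof}
Write $\lambda - \mu = \sum_{i \in K} m_i \alpha_i$, where
$K = \supp(\lambda - \mu)$. Clearly (1) implies (2).

Assume (2), and suppose that a component $R$ of $K$ lies in $J_0$. Express
$\mu$ as a convex combination of weights with positive coefficients. Then
$K$ is the union of the sets $\supp(\lambda - \nu)$ over these weights
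$\nu$, so one of these sets meets $R$. Take a nonzero monomial
$f_{i_n} \cdots f_{i_1} v$ of that weight, and the least $r$ with
$i_r \in R$. The indices $i_1, \dots, i_{r-1}$ lie in $K \setminus R$, so
are not adjacent to $i_r$. By the Serre relations, $f_{i_r}$ commutes with
$f_{i_1}, \dots, f_{i_{r-1}}$. But $f_{i_r} v = 0$ by (c), a contradiction.
This proves (3).

Assume (3). Among the finitely many weights $\nu \geqslant \mu$ choose a
minimal one, and suppose that $\nu \neq \mu$. Write
$\lambda - \nu = \sum_{i \in K} n_i \alpha_i$, and set
\[
t := \min_{i \in K} \frac{n_i}{m_i} \in [0,1), \qquad
R := \{ i \in K : n_i = t m_i \} \neq \emptyset.
\]
Let $j \in R$. Then $n_j < m_j$, so $\nu - \alpha_j \geqslant \mu$, and by
minimality $\nu - \alpha_j$ is not a weight. By Proposition \ref{smallest},
this forces $j \in J$ and $\langle \halpha_j, \nu \rangle \leqslant 0$.
Pairing $\halpha_j$ with $(\lambda - \nu) - t(\lambda - \mu)$, we find
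\[
(1-t) \lambda_j + t \langle \halpha_j, \mu \rangle
- \langle \halpha_j, \nu \rangle
= \sum_{i \in K \setminus R} (n_i - t m_i) \, a_{ji}.
\]
The three terms on the left are nonnegative and all terms on the right are
nonpositive, so every term vanishes. Hence $\lambda_j = 0$, and $a_{ji} = 0$
for all $i \in K \setminus R$. Thus $R$ is a nonempty union of components of
$K$ and lies in $J_0$, contrary to (3). So $\mu = \nu$ is a weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Proposition \ref{smallest} gives
$\wt L(\lambda) = \wt M(\lambda, I_\lambda)$ and \eqref{f1}.

Next, the set $Y := \conv V \cap \{ \mu : \mu \leqslant \lambda \}$ equals
$\conv V \cap (\lambda + \sum_i \Z \alpha_i)$, so it is $W_J$-stable. In any
$W_J$-orbit in $Y$, an element $\mu$ of least depth lies in $P_J^+$, since
$\langle \halpha_j, \mu \rangle < 0$ would make the depth of $s_j \mu$
smaller. Proposition \ref{dominant} therefore gives
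\begin{equation}\label{general}
\wt V = Y = W_J \{ \mu \in P_J^+ : \mu \leqslant \lambda \text{ and } \mu
\text{ is non-degenerate} \},
\end{equation}
which proves \eqref{f2}.

For \eqref{f3}, suppose that the stabilizer of $\lambda$ in $W_J$ is finite.
By \eqref{general}, it suffices to show that every $\mu \in P_J^+$ with
$\mu \leqslant \lambda$ is non-degenerate. Write
$\lambda - \mu = \sum_i m_i \alpha_i$, suppose that a component $R$ of its
support lies in $J_0$, and put $\beta := \sum_{j \in R} m_j \alpha_j \neq 0$.
For $j \in R$ we have
\[
\langle \halpha_j, \beta \rangle = \langle \halpha_j, \lambda - \mu \rangle
= - \langle \halpha_j, \mu \rangle \leqslant 0.
\]
The group $W_R$ fixes $\lambda$, so it is finite, and it preserves some
inner product $(\cdot, \cdot)$ on the real span of the $\alpha_j$,
$j \in R$. Invariance under $s_j$ gives
$2 (\alpha_j, \beta) = (\alpha_j, \alpha_j) \langle \halpha_j, \beta \rangle
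\leqslant 0$. Hence
$(\beta, \beta) = \sum_{j \in R} m_j (\alpha_j, \beta) \leqslant 0$, a
contradiction.
\end{proof}

\end{document}
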